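\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Viterbo's inequality for even potentials]{Viterbo's inequality for even potentials, up to a factor of four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ekeland--Hofer--Zehnder capacity of the sublevel sets $X\subset\mathbb R^{2n}$ of a classical Hamiltonian $|p|^2/2+V(q)$, where the potential is convex and even. We prove that $c(X)^n\le 4\,n!\vol X$ in every dimension, which confirms the symmetric Viterbo conjecture asymptotically for this class. For hardening and for softening potentials we prove the conjectured inequality exactly.
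\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a particle moving in a convex potential well. We bound the least action of its periodic motions at a given energy by the phase volume below that energy.

In~\cite{vit2000} Claude Viterbo conjectured that every convex body $X\subset\mathbb R^{2n}$ satisfies
\begin{equation}
\label{equation:viterbo}
c(X)^n\le n!\vol X .
\end{equation}
For us $c$ is the Ekeland--Hofer--Zehnder capacity, which for smooth $X$ is the least action of a closed characteristic on $\partial X$. Euclidean balls give equality. Shiri Artstein-Avidan, Vitali Milman and Yaron Ostrover~\cite{amo2008} proved (\ref{equation:viterbo}) up to a factor $C^n$. Pazit Haim-Kislev and Ostrover~\cite{hko2024} disproved the conjecture and asked whether it survives for centrally symmetric bodies.

The symmetric case implies the symmetric Mahler inequality~\cite{ako2014} and is still open, see~\cite[Question~22]{ct2026}. It holds for Lagrangian products of two symmetric bodies, by the ball embeddings of~\cite{openai2026}. Julian Chaidez and Shira Tanny~\cite{ct2026} proved it for bodies in $\mathbb R^4$ invariant under the quaternion group. The work closest to ours is that of Roman Karasev and Anastasia Sharipova~\cite{ks2019}, who studied the conjecture for the Hamiltonians of classical mechanics. In particular, they proved (\ref{equation:viterbo}) for
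\begin{equation}
\label{equation:sublevel}
X=\{(q,p): |p|^2/2+V(q)\le E\}
\end{equation}
when the convex potential $V$ is even and \emph{homogeneous of degree two}.

Here we drop the homogeneity. For every even convex $V$ and every energy we prove
\[
c(X)^n\le 4\,n!\vol X,
\]
see Theorem~\ref{theorem:main}. Thus the best constant $C_n$ in $c(X)\le C_n(n!\vol X)^{1/n}$ for this class lies between $1$ and $4^{1/n}$, and tends to the conjectured value. To our knowledge, the earlier estimates covering this class lose a factor exponential in $n$. We do not remove the factor $4$ in general. We do remove it for two large classes of potentials, each containing the homogeneous ones, in Theorems~\ref{theorem:hard} and~\ref{theorem:soft}.

The proofs inflate a closed curve until its Jacobi length is maximal and then average over rotations of the curve. Averaging of this kind goes back to Pu~\cite{pu1952}, and it was used in~\cite{ao2008} to bound the capacity by the mean width.

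\section{Inflating closed curves}

It is convenient to allow walls together with the potential. Let $K\subset\mathbb R^n$ be a convex body and let $\rho\colon K\to[0,\infty)$ be concave, upper semicontinuous and not identically zero. We call
\[
X=\{(q,p): q\in K,\ |p|\le\rho(q)\}
\]
a \emph{mechanical body}, and we call it \emph{even} if $K=-K$ and $\rho(-q)=\rho(q)$. The convex bodies (\ref{equation:sublevel}) correspond to $\rho=\sqrt{2(E-V)}$. Any positive definite quadratic kinetic energy reduces to this case by a linear symplectic map.

All closed curves below are Lipschitz maps defined on $\mathbb R/2\pi\mathbb Z$. The only symplectic fact we need is Clarke's dual action principle~\cite{clarke1979}, see also~\cite{ao2008,hk2019}. For a convex body $X$ with support function $h_X$ it says that
\begin{equation}
\label{equation:clarke}
c(X)=\inf\frac{\mathcal L^2}{4\mathcal A},\qquad
\mathcal L=\oint h_X(-\dot p,\dot q)\,d\theta,\qquad
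\mathcal A=\oint\langle p,\dot q\rangle\,d\theta,
\end{equation}
the infimum being over closed curves $(q(\theta),p(\theta))$ with $\mathcal A>0$. The principle is often written with the integral of $h_X^2$. The two forms agree by reparametrization and the Cauchy--Schwarz inequality.

The \emph{Jacobi length} of a closed curve $\gamma$ in $K$ is $\ell(\gamma)=\oint\rho(\gamma)|\dot\gamma|\,d\theta$. For a nonconstant closed curve $\gamma$ in $\mathbb R^n$ we put
\[
\Lambda(\gamma)=\max\{\ell(s\gamma+z): s\ge0,\ z\in\mathbb R^n,\ s\gamma+z\subset K\}.
\]
The maximum exists by upper semicontinuity, and it is positive because $\rho>0$ in the interior of $K$.

\begin{theorem}
\label{theorem:inflate}
For every mechanical body, $c(X)=\inf_\gamma\Lambda(\gamma)$. If $X$ is even and $\gamma(\theta+\pi)=-\gamma(\theta)$, then the maximum defining $\Lambda(\gamma)$ is attained with $z=0$.
\end{theorem}

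\begin{remark}
For $\rho\equiv1$ this is the description, due to D\'aniel Bezdek and K\'aroly Bezdek~\cite{bb2009}, of the shortest billiard trajectory as the shortest closed curve that cannot be translated into the interior of $K$. See~\cite{abks2016} for arbitrary norms and~\cite{ao2014} for the identification with the capacity. In~\cite{bb2009,abks2016} the impossibility of such a translation is certified by normals having a positive combination equal to zero. The first identity in (\ref{equation:balance}) is the corresponding certificate for a potential.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:inflate}]
Take a closed curve $(q,p)$ with $\mathcal A>0$. If $sq+z\subset K$, then
\[
\rho(sq+z)|\dot q|-\langle\dot p,sq+z\rangle\le h_X(-\dot p,\dot q).
\]
Integrating and multiplying by $s$ gives $\ell(sq+z)\le s\mathcal L-s^2\mathcal A\le\mathcal L^2/(4\mathcal A)$. Hence $\inf\Lambda\le c(X)$.

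For the opposite inequality fix $\gamma$ and consider the Moreau envelopes
\[
\rho_j(q)=\max_{y\in K}\left(\rho(y)-j|q-y|^2\right),\qquad j=1,2,\dots
\]
They are concave $C^1$ functions on $\mathbb R^n$ that decrease to $\rho$ on $K$ and to $-\infty$ outside $K$. For $s\ge0$ put
\[
F_j(s,z)=s\oint\rho_j(s\gamma+z)|\dot\gamma|\,d\theta .
\]
We have $\rho_j(q)\le C-|q|^2/2$ with $C$ independent of $j$, and $\oint|s\gamma+z|^2|\dot\gamma|\,d\theta$ is a positive definite quadratic form in $(s,z)$. So all the sets $\{F_j>0\}$ lie in one compact set, and $F_j$ attains its maximum $\Lambda_j\ge\Lambda(\gamma)>0$ there. For $s>0$ the values $F_j(s,z)$ decrease to $\ell(s\gamma+z)$ if $s\gamma+z\subset K$, and to $-\infty$ otherwise. For a decreasing sequence of continuous functions on a compact set, the maxima converge to the maximum of the limit. Therefore $\Lambda_j\to\Lambda(\gamma)$.

Let $q=s\gamma+z$ be a curve on which $\Lambda_j$ is attained, and put $f=-\nabla\rho_j(q)|\dot q|$. Differentiating along the translations and the dilations of $q$, we find
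\begin{equation}
\label{equation:balance}
\oint f\,d\theta=0,\qquad
\oint\langle f,q\rangle\,d\theta=\oint\rho_j(q)|\dot q|\,d\theta=\Lambda_j .
\end{equation}
By the first identity there is a closed curve $p$ with $\dot p=-f$. By the second, the curve $(q,p)$ has $\mathcal A=\Lambda_j$. For $y\in K$ concavity gives
\[
\rho(y)\le\rho_j(y)\le\rho_j(q)+\langle\nabla\rho_j(q),y-q\rangle,
\]
and hence
\[
h_X(f,\dot q)=\max_{y\in K}\left(\langle f,y\rangle+\rho(y)|\dot q|\right)\le\langle f,q\rangle+\rho_j(q)|\dot q| .
\]
Thus $0\le\mathcal L\le2\Lambda_j$, and (\ref{equation:clarke}) yields $c(X)\le\Lambda_j$. In the limit, $c(X)\le\Lambda(\gamma)$.

Under the symmetry assumptions, $z\mapsto\ell(s\gamma+z)$ is an even concave function on a symmetric convex set. This proves the last assertion.
\end{proof}

\section{Sharp estimates from segments and circles}

From now on $X$ is an even mechanical body. For $n=1$ the capacity is the area, so we assume $n\ge2$.

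\subsection{Volume in polar coordinates}

For a unit vector $u$ let $r(u)=\max\{t: tu\in K\}$, and define the \emph{profile} of $X$ in the direction $u$ by
\[
\lambda_u(t)=t\rho(tu),\qquad 0\le t\le r(u).
\]
The function $\rho(tu)$ is continuous, concave and nonincreasing on this segment. The profile is concave too. Indeed, if $t=(1-\tau)t_0+\tau t_1$ and $v_i=\rho(t_iu)$, then
\[
\lambda_u(t)\ge t\left((1-\tau)v_0+\tau v_1\right)
=(1-\tau)t_0v_0+\tau t_1v_1-\tau(1-\tau)(t_1-t_0)(v_1-v_0),
\]
and $(t_1-t_0)(v_1-v_0)\le0$. We put
\[
M(u)=\max_t\lambda_u(t),\qquad I(u)=\int_0^{r(u)}\lambda_u(t)^n\,\frac{dt}{t}.
\]

A profile is \emph{harmonic} if it equals $t\sqrt{\alpha-\beta t^2}$ on $[0,\sqrt{\alpha/\beta}]$, where $\alpha,\beta>0$. The substitution $t=\sqrt{\alpha/\beta}\,\sin\psi$ shows that a harmonic profile $\lambda$ with maximum $M$ satisfies
\begin{equation}
\label{equation:harmonic}
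\int\lambda^k\,\frac{dt}{t}=b_kM^k,\qquad b_k=\int_0^{\pi/2}\sin^{k-1}\psi\,d\psi .
\end{equation}
The Wallis integrals $b_k$ decrease and satisfy $kb_kb_{k+1}=\pi/2$.

Let $\mu$ be the uniform probability measure on the unit sphere. The volume of $X$ is a dimensional constant times $\int_K\rho^n$, and so a dimensional constant times $\int I\,d\mu$. The unit ball of $\mathbb R^{2n}$ has volume $\pi^n/n!$ and harmonic profiles with maximum $1/2$. This determines the constant:
\begin{equation}
\label{equation:volume}
n!\vol X=\frac{(2\pi)^n}{b_n}\int I\,d\mu .
\end{equation}

\begin{definition}
Put $g_u(y)=\rho(\sqrt y\,u)^2$. We call $X$ \emph{hardening} if every $g_u$ is concave on $[0,r(u)^2]$. We call $X$ \emph{softening} if every $g_u$ is convex on this segment and vanishes at its right end.
\end{definition}

For (\ref{equation:sublevel}) with finite $V$, these conditions say that along each ray $V$ is a convex, respectively concave, function of $|q|^2$. For example, sums of even convex homogeneous potentials of degrees at least $2$ are hardening, and sums with degrees in $[1,2]$ are softening.

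\subsection{Segments}

Theorem~\ref{theorem:inflate} applied to $\gamma(\theta)=u\cos\theta$ gives
\begin{equation}
\label{equation:segment}
c(X)\le4\int_0^{r(u)}\lambda_u(t)\,\frac{dt}{t}\qquad\text{for every }u.
\end{equation}

\begin{theorem}
\label{theorem:hard}
If an even mechanical body $X$ is hardening, then $c(X)^n\le n!\vol X$.
\end{theorem}

\begin{proof}
Fix $u$. For $0<L\le M(u)$ the set $\{\lambda_u\ge L\}$ is a segment $[t_1,t_2]$, and we put $w(L)=\log(t_2/t_1)$. For larger $L$ we put $w(L)=0$. Then
\[
\int\lambda_u^k\,\frac{dt}{t}=\int_0^\infty kL^{k-1}w(L)\,dL .
\]
For a harmonic profile with maximum $M$, the corresponding function is $w_M(L)=\arccosh(M/L)$ for $L\le M$, and zero for $L>M$.

Choose $M$ so that $\int w=\int w_M=\pi M/2$. By (\ref{equation:segment}), $c(X)\le2\pi M$. We claim that once $w(L)\ge w_M(L)$, the same holds for all $L'>L$. This is clear if $L\ge M$, so let $L<M$. Then $t_1<t_2$, and the affine function
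\[
g(y)=\frac{L^2\,(t_1^2+t_2^2-y)}{t_1^2t_2^2}
\]
satisfies $g(t_i^2)=L^2/t_i^2\le g_u(t_i^2)$. By concavity $g_u\ge g$ on $[t_1^2,t_2^2]$. The harmonic profile $t\sqrt{g(t^2)}$ is at least $L$ exactly on $[t_1,t_2]$, and its maximum is $L\cosh w(L)\ge M$. Comparing the superlevel sets at height $L'$ proves the claim.

Consequently there is $L_0\ge0$ such that $w-w_M$ is nonpositive below $L_0$ and nonnegative above it. Since $\int(w-w_M)=0$, we get
\[
I(u)-b_nM^n=n\int_0^\infty\left(L^{n-1}-L_0^{n-1}\right)\left(w(L)-w_M(L)\right)dL\ge0 .
\]
So $I(u)\ge b_n(c(X)/2\pi)^n$ for every $u$, and (\ref{equation:volume}) completes the proof.
\end{proof}

\subsection{Circles}

Let $u(\theta)=a\cos\theta+b\sin\theta$ with $a,b$ orthonormal. For a suitable $s$, Theorem~\ref{theorem:inflate} gives
\[
c(X)\le\oint\lambda_{u(\theta)}(s)\,d\theta\le\oint M(u(\theta))\,d\theta .
\]
If the orthonormal pair $(a,b)$ is uniformly random, then every $u(\theta)$ has distribution $\mu$. Averaging and using Jensen's inequality, we obtain
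\begin{equation}
\label{equation:circle}
c(X)^n\le(2\pi)^n\int M^n\,d\mu .
\end{equation}

\begin{theorem}
\label{theorem:soft}
If an even mechanical body $X$ is softening, then $c(X)^n\le n!\vol X$.
\end{theorem}

\begin{proof}
Extended by zero, $g_u$ is convex on $[0,\infty)$. It lies below the hyperbola $M(u)^2/y$ and touches it at some $y_0>0$. A supporting line $g$ of $g_u$ at $y_0$ must then be tangent to the hyperbola. Hence $t\sqrt{g(t^2)}$ is a harmonic profile with maximum $M(u)$ lying below $\lambda_u$. So $I(u)\ge b_nM(u)^n$ by (\ref{equation:harmonic}), and we conclude by (\ref{equation:circle}) and (\ref{equation:volume}).
\end{proof}

The circles give an estimate for arbitrary even mechanical bodies as well. If $\lambda_u$ is maximal at $t_0$, the monotonicity of $\rho$ along the ray shows that
\[
I(u)\ge\rho(t_0u)^n\int_0^{t_0}t^{n-1}\,dt=\frac{M(u)^n}{n}.
\]
Together with (\ref{equation:circle}) and (\ref{equation:volume}) this yields
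\begin{equation}
\label{equation:root}
c(X)^n\le nb_n\cdot n!\vol X .
\end{equation}
The factor $nb_n=\pi/(2b_{n+1})$ increases with $n$ and has order $\sqrt n$.

\section{Arbitrary even potentials}

The loss in (\ref{equation:root}) arises because a circle detects the height of a profile but not the width of its peak. To detect the width we inflate two curves that oscillate about a circle in opposite phases.

\begin{theorem}
\label{theorem:main}
Every even mechanical body $X\subset\mathbb R^{2n}$ satisfies
\[
c(X)^n\le4\,n!\vol X .
\]
\end{theorem}

\begin{proof}
For $n\le9$ this follows from (\ref{equation:root}), since $9b_9=315\pi/256<4$. So we assume $k=n-1\ge9$.

First we bound $I(u)$ from below using two values of the profile. Let $0<t_1<t_2\le r(u)$, and put $m=(\lambda_u(t_1)+\lambda_u(t_2))/2$ and $\bar t=(t_1+t_2)/2$. The concavity of $\lambda_u$, H\"older's inequality and the concavity of $t^{1/k}$ give, in turn,
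\[
m(t_2-t_1)\le\int_{t_1}^{t_2}\lambda_u\,dt
\le I(u)^{1/n}\left(\int_{t_1}^{t_2}t^{1/k}\,dt\right)^{k/n}
\le I(u)^{1/n}(t_2-t_1)^{k/n}\,\bar t^{\,1/n}.
\]
That is, $m^n(t_2-t_1)/\bar t\le I(u)$. With $\phi(x)=2\tanh(|x|/2)$ this becomes
\begin{equation}
\label{equation:twopoints}
\left(\frac{\lambda_u(t_1)+\lambda_u(t_2)}{2}\right)^n\phi\left(\log\frac{t_2}{t_1}\right)\le I(u),
\end{equation}
and in this form it holds for all $t_1,t_2\in(0,r(u)]$.

Now fix a great circle $u(\theta)=a\cos\theta+b\sin\theta$, and write $\langle\,\cdot\,\rangle$ for the mean over $\theta$. Let $\varepsilon=k^{-1/2}$ and consider the zigzags of logarithmic spirals
\[
\gamma_\pm(\theta)=e^{\pm\varepsilon\zeta(\theta)}u(\theta),\qquad\zeta(\theta)=\dist(\theta,\pi\mathbb Z).
\]
They satisfy $\gamma_\pm(\theta+\pi)=-\gamma_\pm(\theta)$, and $|\dot\gamma_\pm|=\sqrt{1+\varepsilon^2}\,|\gamma_\pm|$ almost everywhere. By Theorem~\ref{theorem:inflate} there are $s_\pm>0$ with $s_\pm\gamma_\pm\subset K$ and $\ell(s_\pm\gamma_\pm)\ge c(X)$. In terms of $t_\pm(\theta)=s_\pm e^{\pm\varepsilon\zeta(\theta)}$ this says
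\[
\left\langle\lambda_{u(\theta)}(t_\pm(\theta))\right\rangle\ge\frac{c(X)}{2\pi\sqrt{1+\varepsilon^2}} .
\]
Put $\Delta=\log(t_+/t_-)$, which vanishes for at most finitely many $\theta$. We average the two inequalities, apply (\ref{equation:twopoints}) for every other $\theta$, and use H\"older's inequality:
\begin{equation}
\label{equation:holder}
\frac{c(X)}{2\pi\sqrt{1+\varepsilon^2}}
\le\left\langle I(u(\theta))^{1/n}\phi(\Delta)^{-1/n}\right\rangle
\le\left\langle I(u(\theta))\right\rangle^{1/n}\left\langle\phi(\Delta)^{-1/k}\right\rangle^{k/n}.
\end{equation}

Whatever the factors $s_\pm$ are, $\Delta=\log(s_+/s_-)+2\varepsilon\zeta(\theta)$ is uniformly distributed on an interval of length $2\delta$, where $\delta=\pi\varepsilon/2$. The function $\phi(x)^{-1/k}$ is even and decreases in $|x|$, so its mean over such an interval is largest for $[-\delta,\delta]$. On this interval $\phi(x)\ge\phi(\delta)|x|/\delta$, because $\tanh$ is concave on $[0,\infty)$. Therefore
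\[
\left\langle\phi(\Delta)^{-1/k}\right\rangle^{k}
\le\frac{1}{\phi(\delta)}\left(\int_0^1x^{-1/k}\,dx\right)^{k}
=\frac{1}{\phi(\delta)}\left(1-\frac1k\right)^{-k}.
\]

We insert this into (\ref{equation:holder}), raise to the power $n$, and average over all great circles. By (\ref{equation:volume}),
\[
\frac{c(X)^n}{n!\vol X}\le\frac{b_n}{\phi(\delta)}\left(1+\frac1k\right)^{(k+1)/2}\left(1-\frac1k\right)^{-k}.
\]
Here $b_n\le\sqrt{b_kb_{k+1}}=\varepsilon\sqrt{\pi/2}$. Also $1/\phi(\delta)\le(1+\delta^2/12)/\delta$, by the inequality $x\coth x\le1+x^2/3$. Hence
\[
\frac{c(X)^n}{n!\vol X}\le\sqrt{\frac2\pi}\left(1+\frac{\pi^2}{48k}\right)\left(1+\frac1k\right)^{(k+1)/2}\left(1-\frac1k\right)^{-k}.
\]
Each of the last three factors decreases in $k$. At $k=9$ the right hand side is less than
\[
0.798\cdot1.023\cdot1.694\cdot2.887<4 . \qedhere
\]
\end{proof}

\begin{remark}
Convexity was required of the body $X$ only, that is, we used the concavity of $\rho$ rather than of $\rho^2$. So the theorem covers all convex bodies of the form $\{T(|p|)+V(q)\le E\}$ with $T$ increasing and $V$ even. This includes the relativistic kinetic energy, and billiards with an even convex potential in a symmetric convex table.
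\end{remark}

\begin{remark}
The dilation factor in Theorem~\ref{theorem:inflate} changes when the test curve is rotated. This prevents us from replacing $\rho$ by its rotational average, as in Pu's argument. We do not know whether the factor $4$ can be replaced by $1$ for all even potentials. The ball shows that it cannot be smaller than $1$.
\end{remark}

\end{document}
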